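\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\items}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Sharp thresholds for MMS allocations with few items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(n)$ be the largest $m$ such that any $n$ agents can divide at most $m$ indivisible items so that each receives her maximin share (MMS). Feige proved that $\mu(n)=n+\Theta(\log n)$ for monotone valuations, and asked whether $\mu(n)=n+\log n+o(\log n)$ for goods. We prove that $\mu(n)=n+\log n+\frac12\log\log n+O(1)$, both for goods and for chores. For chores we determine $\mu(n)$ exactly for all large $n$: it equals $n+c$, where $c$ is the largest integer with $\binom{c+1}{\lfloor c/2\rfloor}<n$. For arbitrary valuations, $\mu(n)=\lceil\log n\rceil$ unless $n$ is close to a power of two.
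\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided among $n\ge2$ agents. Agent $i$ has a valuation $v_i:2^{\items}\to\mathbb{R}$ with $v_i(\emptyset)=0$. An allocation hands the $n$ parts of a partition of $\items$, some of them possibly empty, to the $n$ agents. The {\em maximin share}~\cite{Bud11} of agent $i$ is
\[
MMS(\items,v_i,n)=\max_{(P_1,\ldots,P_n)}\ \min_j v_i(P_j),
\]
where the maximum is over all such partitions. A partition attaining it is an {\em MMS partition}. A bundle worth at least this much is {\em acceptable} for $i$, and in an {\em MMS allocation} every agent receives an acceptable bundle.

Such allocations need not exist, but they do when there are few items. Following Feige~\cite{Fei26}, let $\mu(n)$ be the largest $m$ such that all instances with $n$ agents and at most $m$ items have an MMS allocation. We study $\mu(n)$ for the same three classes of valuations as~\cite{Fei26}.

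\begin{itemize}
\item {\em Monotone valuations over goods}, where $S\subseteq T$ implies $v_i(S)\le v_i(T)$. Supersets of the parts of an MMS partition are acceptable.
\item {\em Monotone valuations over chores}, where $S\subseteq T$ implies $v_i(S)\ge v_i(T)$. Subsets of the parts of an MMS partition are acceptable.
\item {\em Arbitrary valuations}, where only the parts themselves are sure to be acceptable.
\end{itemize}

For $c\ge 0$ and $n\ge2$, define
\[
s(c)=\binom{c+1}{\lfloor c/2\rfloor},\qquad c^*(n)=\max\{c: s(c)<n\}.
\]
Since $s(c)=\Theta(2^c/\sqrt c)$, we have $c^*(n)=\log n+\frac12\log\log n+O(1)$. We prove the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For monotone valuations over goods, $n+c^*(n)-O(1)\le\mu(n)\le n+c^*(n)$.
\item For monotone valuations over chores, $\mu(n)=n+c^*(n)$ for all sufficiently large $n$.
\item For arbitrary valuations, $\lceil\log n-o(1)\rceil\le\mu(n)\le\lceil\log n+o(1)\rceil$.
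\end{enumerate}
\end{theorem}

Part~1 answers affirmatively the question of~\cite{Fei26} whether $\mu(n)=n+\log n+o(\log n)$ for goods. It leaves an additive constant undetermined; see Section~\ref{sec:discussion}.

\subsection{Related work}

The closest work is~\cite{Fei26}, whose bounds are compared with ours in Table~\ref{tab:bounds}. Our negative example for monotone valuations is the one given there for even $c$, extended to odd $c$. We also take from~\cite{Fei26} the reduction to $O(\log n)$ goods, and the idea that for most agents all parts but the two largest are shared with many other agents.

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||l|l|l|}
\hline
 & lower bound~\cite{Fei26} & upper bound~\cite{Fei26} & this paper\\
\hline\hline
goods, $\mu(n)-n$ & $(0.93-o(1))\log n$ & $\log n+O(\log\log n)$ & $c^*(n)-O(1)$\\
\hline
chores, $\mu(n)-n$ & $(0.52-o(1))\log n$ & $\log n+O(\log\log n)$ & $c^*(n)$\\
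\hline
arbitrary, $\mu(n)$ & $\log n-O(1)$ & $\log n+O(1)$ & $\lceil\log n\pm o(1)\rceil$\\
\hline
\end{tabular}
\caption{Bounds on $\mu(n)$ for large $n$.}
\label{tab:bounds}
\end{table}

For additive valuations, MMS allocations can fail to exist for every $n\ge3$~\cite{KPW18}. Hummel~\cite{Hum23} proved that $\mu(n)\ge n+\Omega(\log n/\log\log n)$ for this class, and Ezra and Garbuz~\cite{EG26} proved that $\mu(n)\le n+O(\log n)$. Both results hold for goods and for chores. For additive goods, \cite{Fei26} gives $\mu(n)\ge n+(1.088-o(1))\log n$, which we do not improve.

Several of our tools come from extremal set theory. Lemma~\ref{lem:rank} combines a random ordering, as in the set-pair inequality of Bollob\'as~\cite{Bol65}, with the exterior algebra method of Lov\'asz~\cite{Lov77}. Munh\'a Correia, Sudakov and Tomon~\cite{MST21} applied that method in characteristic two to rainbow matchings. Lemma~\ref{lem:junta} is a junta lemma in the spirit of~\cite{Fri98,DF09}. Moving the edges of a matching between two sides, as in Lemma~\ref{lem:antichains}, is reminiscent of an argument in~\cite{BLST18}. The counting in Claim~\ref{cl:three} is a variant of the covering theorem of Brace and Daykin~\cite{BD71}.

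\subsection{Notation and preliminaries}

Logarithms are to base~2, $H$ is the binary entropy function, $(a)_l=a(a-1)\cdots(a-l+1)$, and $W_k=\binom{k}{\lfloor k/2\rfloor}\sim 2^k\sqrt{2/(\pi k)}$. Note that $2s(c)\ge(1-\frac1{c+2})W_{c+2}$. A {\em $p$-matching} in a hypergraph is a set $M$ of $p$ disjoint edges, and $V(M)$ is their union. A {\em down-set} is a family closed under taking subsets. Under the measure $\PP_\rho$, each element belongs to the random set independently with probability $\rho$.

For monotone valuations, adding items of zero marginal value changes nothing. It therefore suffices to consider exactly $n+c$ items, with $c\ge1$. Each agent then has an MMS partition with no empty part. We fix one and speak of {\em her parts}. They satisfy $\sum(|P|-1)=c$, so at most $2c$ items lie in her non-singleton parts.

Let $\cA$ be an antichain over a $k$-set. A random ordering of this set has a prefix in $\cA$ with probability $\sum_{A\in\cA}\binom{k}{|A|}^{-1}$. This sum is thus at most~1 (the LYM inequality), and it is at least $|\cA|/W_k$. In particular $|\cA|\le W_k$ (Sperner's theorem). We also use the following known result.

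\begin{theorem}[\cite{Kat73,KS73}]\label{thm:KS}
Consider $n$ partitions of a $(c+2)$-set into two nonempty parts. If no part of one partition is contained in a part of another, then $n\le s(c)$.
\end{theorem}

The next three lemmas are proved in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:entropy}
There is an absolute constant $C$ with the following property. Let $Z$ be a uniformly random member of an antichain of size at least $W_k/D$ over a $k$-set $V$. Let $1\le\ell<k$ and $D'=CD\sqrt{k/\ell}$.
\begin{enumerate}
\item If $L\subset V$ and $|L|=\ell$, then $Z\setminus L$ takes each value with probability at most $D'2^{-(k-\ell)}$.
\item If $\Pr[x\in Z]=(1+b_x)/2$ for $x\in V$, then $(1-\ell/k)\sum_x b_x^2\le2\ln D'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rank}
Let $(S_i,T_i,B_{i,1},\ldots,B_{i,r})$, for $i\in[N]$, be partitions of a $k$-set $V$ in which every $B_{i,j}$ is nonempty. Let $\cB_j=\{B_{i,j}:i\in[N]\}$. Consider all tuples $(S_i,T_{i'},B_1,\ldots,B_r)$ with $i\ne i'$ and $B_j\in\cB_j$. Suppose that none of them consists of pairwise disjoint sets, or that none of them covers $V$. Then for every $0\le h\le k$,
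\[
\sum_{i=1}^N\ \sum_{l=0}^h 2^h\,\frac{(|T_i|)_l\,(|S_i|)_{h-l}}{(k)_h}\le 2^{k-r}.
\]
\end{lemma}

\begin{lemma}\label{lem:junta}
For every $\epsilon>0$ there is $b$ such that every down-set $\cD\subseteq2^K$ has a set $J\subseteq K$ with $|J|\le b$ and a number $\rho\in[0.35,0.4]$ with the following property. For $\pi\subseteq J$ let $\cD_\pi=\{Y\subseteq K\setminus J:\pi\cup Y\in\cD\}$. Then $\epsilon<\PP_\rho(\cD_\pi)<1-\epsilon$ for at most an $\epsilon$ fraction of the sets $\pi\subseteq J$.
\end{lemma}

\section{Proofs for the main theorem}

We start with the shortest arguments and end with chores.

\subsection{Arbitrary valuations}

Let $\Delta=\sum_{j\le m/3}\binom mj\le 2^{H(1/3)m}$. Since $m\Delta=o(2^m)$, the following theorem gives part~3 of Theorem~\ref{thm:main}. It also shows that $\mu(n)=\lceil\log n\rceil$ unless $n$ is within $O(n^{0.92})$ of a power of two.

\begin{theorem}
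If $2\le n\le2^{m-1}-\Delta$, some instance with $n$ agents and $m$ items has no MMS allocation. If $n>2^{m-1}+m\Delta$, every such instance has one.
\end{theorem}

\begin{proof}
There are $2^{m-1}-\Delta$ partitions of $\items$ into two parts that are both larger than $m/3$. Give the agents distinct such partitions. An agent values her two parts and the empty set at $0$, and all other sets at $-1$, so her MMS is $0$. In an MMS allocation the nonempty bundles have sizes strictly between $m/3$ and $2m/3$. Hence there are exactly two of them. They are complementary, so their two recipients have the same partition, a contradiction.

Now let $n>2^{m-1}+m\Delta$, and suppose that there is no MMS allocation. Fix an MMS partition for each agent. As $n>m$, every agent finds the empty set acceptable. Call a nonempty set {\em popular} if it is a part for at least $m$ agents. Set aside the at most $m\Delta$ agents who have a nonempty unpopular part of size at most $m/3$. Any other agent $i$ has at most two nonempty unpopular parts.

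The popular parts of $i$ can be handed greedily to distinct agents, even after her unpopular parts have been handed out. So $i$ has exactly two nonempty unpopular parts, and neither is a part for another agent. This yields $2(n-m\Delta)>2^m$ distinct subsets of $\items$, a contradiction.
\end{proof}

\subsection{Negative examples for monotone valuations}

The following gives $\mu(n)\le n+c^*(n)$. For even $c$ it is proved in~\cite{Fei26}.

\begin{theorem}
If $2\le n\le s(c)$, there are monotone instances with $n$ agents and $n+c$ items that have no MMS allocation, both for goods and for chores.
\end{theorem}

\begin{proof}
Fix a set $K$ of $c+2$ items and an item $x\in K$. Choose distinct sets $T_1,\ldots,T_n\subset K$ of size $\lfloor c/2\rfloor+1$ that contain $x$. The parts of agent $i$ are $T_i$, $K\setminus T_i$, and the $n-2$ singletons outside $K$. Two parts inside $K$ that belong to different agents always intersect. Taking complements, they never cover $K$.

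For goods, give a bundle value $1$ if it contains one of the agent's parts, and $0$ otherwise. Two agents receive no item outside $K$, and they cannot both get value $1$. For chores, give a bundle value $0$ if it is contained in one of the agent's parts, and $-1$ otherwise. In an MMS allocation $n-2$ agents hold one item outside $K$ each and nothing else, and the other two cannot cover $K$.
\end{proof}

\subsection{Existence of MMS allocations over goods}

We reduce the problem to the following extremal one.

\begin{definition}\label{def:system}
Let $G$ be a hypergraph on a vertex set $V$, whose edges have size at least $2$, and which has no $(p+2)$-matching. A {\em $p$-system} in $G$ is a set of triples $(S,T,M)$ such that:
\begin{enumerate}
\item $M$ is a $p$-matching, and $S,T$ are nonempty sets that partition $V\setminus V(M)$.
\item If $(S,T,M)$ is in the system, then so is $(T,S,M)$.
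\item If $(S,T,M)\ne(S',T',M')$ are in the system and $S\cap T'=\emptyset$, then $V\setminus(S\cup T')$ contains no $p$-matching.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that $n>3c(2c+1)$ and that some monotone instance with $n$ agents and $n+c$ goods has no MMS allocation. Then for some $p\ge0$ there is a $p$-system on $c+2+p$ vertices with at least $2(n-6c^2-9c\cdot1.93^c)$ triples.
\end{lemma}

\begin{proof}
Let $K$ consist of the items that are a singleton part for fewer than $3c$ agents. Then $|K|(n-3c)\le2cn$, so $|K|\le2c$. Put $d=|K|-c\le c$.

Take $n'\ge n-c$ agents and $n'$ items outside $K$, and join each agent to her singleton parts. Each agent is joined to all but at most $2c$ of these items, and each item to at least $2c$ of these agents. Hall's condition holds: a nonempty set of agents has at least $n'-2c$ neighbors, and a set of more than $n'-2c$ agents is adjacent to all $n'$ items. So there is a perfect matching. It follows that $d\ge1$, and that
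\begin{equation}\label{eq:rainbow}
\text{no $d$ distinct agents can be given disjoint acceptable subsets of $K$.}
\end{equation}

Only $n-d$ items lie outside $K$, so every agent has at least $d$ parts inside $K$. By~\eqref{eq:rainbow}, $d\ge2$. Discard the at most $6c^2$ agents with a singleton part in $K$. Each other agent has a partition of $K$ into $d$ acceptable sets of size at least $2$; fix one. Let $G$ be the hypergraph on $K$ whose edges are the sets that occur in at least $d$ of these partitions, and let $p=d-2$. By~\eqref{eq:rainbow}, $G$ has no $(p+2)$-matching.

In each partition, all sets but the two largest have size at most $(c-d)/3+2$. The number of subsets of $K$ that are this small is at most
\[
3^{(c-d)/3+2}(1+1/3)^{c+d}\le9\cdot1.93^c .
\]
Hence, after discarding at most $9c\cdot1.93^c$ more agents, the $p$ smallest sets of each partition form a matching $M$ of $G$. With $S,T$ the other two sets, the agent contributes the triples $(S,T,M)$ and $(T,S,M)$.

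For triples of different agents, a violation of condition~3 contradicts~\eqref{eq:rainbow}: give $S$ and $T'$ to their owners, and assign the $p$ edges greedily. In particular all these triples are distinct. For the two triples of one agent, $S=T'$, so condition~3 holds trivially.
\end{proof}

Each triple of a system generates many incomparable sets.

\begin{lemma}\label{lem:antichains}
For a $p$-system with $N$ triples and $0\le l\le p$, consider the sets $T\cup V(J)$, where $(S,T,M)$ is in the system, $J\subseteq M$ and $|J|=l$. These $N\binom pl$ sets are distinct and form an antichain $\cZ_l$.
\end{lemma}

\begin{proof}
Suppose that $T\cup V(J)\subseteq T'\cup V(J')$, where the second set comes from $(S',T',M')$. The first set is then disjoint from $S'\cup V(M'\setminus J')$. So $S'\cap T=\emptyset$, and $J\cup(M'\setminus J')$ is a $p$-matching that avoids $S'\cup T$. By condition~3 the two triples coincide, and then $J=J'$.
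\end{proof}

By Sperner's theorem, a $p$-system on $k$ vertices has at most $W_k/W_p=O(\sqrt{p+1}\,2^{-p}W_k)$ triples. With Lemma~\ref{lem:reduction}, this already gives $\mu(n)\ge n+\log n-O(1)$ and answers the question of~\cite{Fei26}. Removing the factor $\sqrt{p+1}$ takes more work, which is done in Appendix~\ref{app:system}.

\begin{theorem}\label{thm:system}
A $p$-system on $k$ vertices has $O(2^{-p}W_k)$ triples, uniformly in $p$ and $k$.
\end{theorem}

For $k=c+2+p$ this bound is $O(2^c/\sqrt c)$. By Lemma~\ref{lem:reduction}, a monotone instance with $n+c$ goods and no MMS allocation has $n=O(2^c/\sqrt c)$. Thus $n\le s(c+C_0)$ for an absolute constant $C_0$, which means that $c>c^*(n)-C_0$. This proves part~1 of Theorem~\ref{thm:main}.

\subsection{Existence of MMS allocations for chores}

Part~2 of Theorem~\ref{thm:main} follows from the next theorem.

\begin{theorem}\label{thm:chores}
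If $c$ is sufficiently large and $s(c)<n\le s(c+1)$, every monotone instance with $n$ agents and $n+c$ chores has an MMS allocation.
\end{theorem}

The proof shows that an instance with no MMS allocation must look like the negative example, and then applies Theorem~\ref{thm:KS}. Fix such an instance, and let $c\to\infty$. Write $q=c+2$ and $W=W_q$, so that $2n\ge(1-o(1))W$ and $n=\Theta(2^c/\sqrt c)$.

Say that an agent {\em accepts} a set if it is contained in one of her parts. Every agent accepts every singleton. The {\em saving} of a list of sets $B_1,\ldots,B_k$ is $|B_1\cup\cdots\cup B_k|-k$. If the sets are accepted by distinct agents, the saving is at most $c-1$. Otherwise the uncovered items could go to the other agents, at most one to each.

Call a set $B$ {\em abundant} if, for every set $U$ of at most $2c$ items and every group of at most $c$ agents, some agent outside the group accepts a set $B'$ with $|U\cup B'|\ge|U\cup B|$. A set accepted by more than $c$ agents is abundant. A list is {\em legal} if some of its sets can be assigned to distinct agents who accept them, so that all unassigned sets are abundant.

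\begin{claim}\label{cl:legal}
Every legal list has saving at most $c-1$.
\end{claim}

\begin{proof}
Take a counterexample with the fewest unassigned sets and, subject to this, the smallest length $k$. Deleting any set lowers the saving to at most $c-1$, so each set has at least two items that lie in no other set. Any $k-1$ of the sets therefore have saving between $k-1$ and $c-1$. Thus $k\le c$, and the union of any $k-1$ of the sets has at most $2c$ items. Some set is unassigned. By abundance it can be replaced by a set accepted by a new agent without lowering the saving, contradicting minimality.
\end{proof}

\begin{claim}\label{cl:regular}
There is a group of $(1-o(1))n$ {\em regular} agents with the following properties.
\begin{enumerate}
\item Each regular agent $i$ has exactly two {\em big} parts $S_i,T_i$ of size more than $0.49c$. Her other $n-2$ parts, called {\em small}, are abundant.
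\item If $X$ contains a big part, then $A\setminus X$ is abundant for all but at most $2^{0.52c}$ big parts $A$.
\end{enumerate}
\end{claim}

\begin{proof}
Build a list of parts of distinct agents greedily. First add parts that bring more than $\sqrt c$ new items, as long as possible, and let $K_1$ be their union. Then add parts that bring at least two new items, as long as possible, and let $K_2\supseteq K_1$ be the final union. The saving stays below $c$, so $|K_1|\le c+O(\sqrt c)$, $|K_2|\le2c$, and fewer than $c$ agents are used. Ignore these agents. Every part of any other agent has at most $\sqrt c$ items outside $K_1$, and at most one outside $K_2$.

Suppose that some of the other agents each name a set that they accept, and that all named sets have the same intersection $Y$ with $K_2$. Each named set is $Y$ or $Y\cup\{y\}$ with $y\notin K_2$. If more than $3c$ different items $y$ occur, all named sets are abundant, since some $y\notin U$ was named by an agent outside the forbidden group. Otherwise at most $3c+1$ different sets are named. In both cases at most $c(3c+1)$ agents name a set that is not abundant.

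Parts of size at most $0.49c$ have at most $2^{(H(0.49)+o(1))c}=o(n/c^2)$ different intersections with $K_2$. So for all but $o(n)$ agents, all such parts are abundant. These are the regular agents. No agent has three parts larger than $0.49c$. If a regular agent had at most one, her parts would be a legal list with saving $c$. This proves~1.

In~2 we have $|K_1\setminus X|\le0.51c+O(\sqrt c)$. So the sets $A\setminus X$ have at most $2^{0.51c+o(c)}$ different intersections with $K_2$. Apply the naming argument to the sets $S_i\setminus X$, and then to the sets $T_i\setminus X$.
\end{proof}

For a regular agent $i$ let $E_i=S_i\cup T_i$. Then $0.98c<|E_i|\le q$, and big parts have size at most $0.51c+2$. By Claim~\ref{cl:legal}, for every $j\ge0$,
\begin{equation}\label{eq:swap}
\text{no legal list of $j+2$ sets covers $E_i$ and $j$ small parts of $i$,}
\end{equation}
since we could append her remaining small parts. The case $j=0$ shows that the big parts are distinct and form an antichain.

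At most $2c$ items lie in big parts. Otherwise choose $2c+1$ such items and a big part containing each. By Claim~\ref{cl:regular} some regular agent $i$ owns none of the chosen parts and has $T_i\setminus A$ abundant for each chosen part $A$. One of the chosen items is a singleton part of $i$. If $A$ is the part chosen for it, the list $S_i,T_i\setminus A,A$ violates~\eqref{eq:swap}.

As long as some item lies in at least one and at most $n/c^2$ big parts of the remaining regular agents, discard the owners of these parts. This discards at most $2n/c$ agents. Let $\cF$ be the family of big parts of the {\em surviving} agents, and let $K$ be its union. Then $|\cF|\ge(1-o(1))W$. By Sperner's theorem, $|K|=q+t$ with $t\ge0$. By Claim~\ref{cl:legal},
\begin{equation}\label{eq:cover}
\text{every legal list that covers $K$ has at least $t+3$ sets.}
\end{equation}

\begin{claim}\label{cl:marginal}
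Every $x\in K$ lies in at least $0.48|\cF|$ members of $\cF$.
\end{claim}

\begin{proof}
More than $n/c^2$ surviving agents $i$ have $x\in E_i$. By Claim~\ref{cl:regular} and averaging, one of them, say agent $0$, has $T_0\setminus A$ abundant for all but $2c^22^{0.52c}$ big parts $A$. Let $E=E_0$ and $E'=E\setminus\{x\}$. Let $\cF'$ consist of those $A\in\cF$ that do not belong to agent $0$ and for which both $T_0\setminus A$ and $A\setminus E$ are abundant. Then $|\cF\setminus\cF'|\le2^{0.6c}$.

The {\em pattern} of $A\in\cF'$ is $A\setminus E$. Call two subsets of $\items\setminus E$ equivalent if their symmetric difference is a union of small parts of agent $0$. There are $2^{|\items\setminus E|-(n-2)}=2^{q-|E|}$ classes. If the patterns of $A,A'\in\cF'$ are equivalent and differ in two or more small parts, the list $S_0,T_0\setminus A,A,A'\setminus E$ violates~\eqref{eq:swap}. So each class contains at most two patterns, and if it contains two, they differ in exactly one small part.

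Consequently, some pattern is shared by at least $2^{|E|}/c^3$ members of $\cF'$ that contain $x$. Let $\cD$ be the down-set of all $D\subseteq E'$ such that $D\cup\{x\}$ lies in a member of $\cF$. Then $\PP_{1/2}(\cD)\ge c^{-3}$. Let $\rho=c^{-1/3}$. The union of $\lfloor1/(2\rho)\rfloor$ independent samples from $\PP_\rho$ contains each item with probability at most $1/2$. Hence $\PP_\rho(\cD)^{\lfloor1/(2\rho)\rfloor}\ge c^{-3}$, and $\PP_\rho(\cD)=1-o(1)$.

Order $E'$ at random. A prefix is {\em central} if its length is within $c^{0.6}$ of $|E'|/2$. Let $D$ be the difference between the longest and the shortest central prefix. It is a uniformly random set of a fixed size that is $o(\rho|E'|)$, so $D\in\cD$ with probability $1-o(1)$. In that case fix $A''\in\cF$, depending only on $D$, that contains $D\cup\{x\}$.

Consider a class with two patterns, which differ in the small part $e$. Let $\cA$ and $\cA'$ be the members of $\cF'$ that avoid $x$ and have the first and the second pattern, respectively. Let $\mathcal E$ be the event that $A\cap E'$ is a central prefix for some $A\in\cA$. Let $\mathcal E'$ be the event that $E'\setminus A'$ is a central prefix for some $A'\in\cA'$. The intersections with $E'$ form an antichain in each family, and only $o(W_{|E'|})$ subsets of $E'$ have a non-central size. Therefore
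\[
|\cA|+|\cA'|\le(\Pr[\mathcal E]+\Pr[\mathcal E']+o(1))\,W_{|E'|}.
\]
If both events occur and $D\in\cD$, then $A\cup A'\cup A''\supseteq E\cup e$. By~\eqref{eq:swap} the list $A,A'\setminus A'',A''$ is not legal. So either $A$ belongs to the owner of $A''$, or $A'\setminus A''$ is not abundant. Given $D$, this requires one of at most $2^{0.52c}+2$ specified sets to be a central prefix, and each is one with conditional probability at most $2^{-0.9c}$. Thus $\Pr[\mathcal E\cap\mathcal E']=o(1)$, and $|\cA|+|\cA'|\le(1+o(1))W_{|E'|}$.

For a class with one pattern, Sperner's theorem gives the same bound. The error terms do not depend on the class, so the number of members of $\cF$ that avoid $x$ is at most
\[
(1+o(1))2^{q-|E|}W_{|E|-1}+2^{0.6c}\le\Big(\tfrac12\sqrt{q/|E|}+o(1)\Big)W\le0.51W.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:bounded}
$t\le t_0$ for an absolute constant $t_0$.
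\end{claim}

\begin{proof}
For $x\in K$ let $u_x$ be the fraction of surviving agents with $x\notin E_i$. Then $x$ lies in a $(1-u_x)/2$ fraction of $\cF$, so $u_x\le0.04$. We have $|\cF|\ge W_{|K|}/2^{t+1}$. Lemma~\ref{lem:entropy} with $\ell=\lfloor|K|/2\rfloor$ gives $\sum_xu_x^2=O(t+1)$. Hence $\sum_xu_x^z\le(t+1)/4$ for a suitable absolute integer constant $z$.

Fix $A\in\cF$ and choose $z$ surviving agents independently at random. With probability at least $1/2$, their sets $E_i$ cover all but at most $(t+1)/2$ items of $K$. With probability $1-o(1)$ they are distinct, none owns $A$, and all their sets $T_i\setminus A$ are abundant. Then $A$, the sets $S_i$ and $T_i\setminus A$, and the uncovered singletons form a legal list that covers $K$. By~\eqref{eq:cover}, $t+3\le2z+1+(t+1)/2$.
\end{proof}

\begin{claim}\label{cl:three}
Three abundant sets cover $K$. Consequently $t=0$.
\end{claim}

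\begin{proof}
Let $\cD$ be the down-set of all subsets of members of $\cF$. Apply Lemma~\ref{lem:junta} with $\epsilon=2^{-t_0}/100$, and let $L=K\setminus J$. Call $\pi\subseteq J$ {\em rich} if $\PP_\rho(\cD_\pi)\ge1-\epsilon$. Subsets of rich sets are rich.

For $\pi\subseteq J$, the family $\cF_\pi=\{A\cap L:A\in\cF,\ A\cap J=\pi\}$ is an antichain of sets of size at least $0.49c-O(1)$. A random ordering of $L$ has a prefix in $\cF_\pi$ with probability at least $|\cF_\pi|/W_{|L|}$. A prefix of independent binomial length, with parameters $|L|$ and $\rho$, has law $\PP_\rho$. With probability $1-o(1)$ it is shorter than all members of $\cF_\pi$. Therefore
\[
|\cF_\pi|\le(\PP_\rho(\cD_\pi)+o(1))W_{|L|},\qquad\text{where }W_{|L|}=(1+o(1))2^{t-|J|}W.
\]
So at most $(2\epsilon+o(1))2^tW\le0.03W$ members $A$ of $\cF$ have $A\cap J$ not rich. In particular $\emptyset$ is rich, and by Claim~\ref{cl:marginal} every item of $J$ lies in a rich set.

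Let $\pi$ be rich and let $Y\subseteq L$ have law $\PP_{1/3}$. Enlarge $Y$ to a set $Y'$ with law $\PP_\rho$ by adding each other item of $L$ independently, with a probability that is at least $1/40$. If at most $c$ agents accept $\pi\cup Y$, then it lies in at most $2c$ members of $\cF$, each of which misses at least $0.4c$ items of $L$. In that case $Y'\in\cD_\pi$ has conditional probability at most $2c(39/40)^{0.4c}$. Hence with probability at least $1-\epsilon-o(1)>2/3$, more than $c$ agents accept $\pi\cup Y$.

It follows that rich sets are abundant. Splitting $L$ at random into three parts also shows that any three rich sets extend to three abundant sets that together cover $L$. Let $r$ be the least number of rich sets that cover $J$. Then $\max(r,3)$ abundant sets cover $K$, and it remains to show that $r\le3$.

Suppose that $r\ge4$. By~\eqref{eq:cover}, $r\ge t+3$. Partition $J$ into rich sets $X_1,\ldots,X_r$, all necessarily nonempty, with $|X_1|$ as small as possible. Fix $x\in X_1$. Call two subsets of $J$ equivalent if their symmetric difference is a union of sets $X_j$. There are $2^{|J|-r}$ classes.

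Let $\pi,\pi'$ be equivalent rich sets containing $x$, so that they agree on $X_1$. They cannot differ on two of the other sets $X_j$. If they did, we could replace these two by $\pi,\pi'$ and delete $x$ from $X_1$, contradicting the choice of the partition. So each class contains at most two rich sets containing $x$. Then $x$ lies in at most
\[
2^{|J|-r+1}W_{|L|}+0.03W\le(0.28+o(1))W
\]
members of $\cF$, contradicting Claim~\ref{cl:marginal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
We now know that $|K|=q$. No part of any agent has two items outside $K$, since with the three sets of Claim~\ref{cl:three} it would form a legal list with saving at least $c$. So for every agent, the $n-2$ items outside $K$ lie in different parts, and exactly two parts lie inside $K$.

Suppose first that the items outside $K$ are singleton parts for all agents. Then the agents give $n$ partitions of $K$ into two parts. By~\eqref{eq:cover}, no part of one is contained in a part of another. Theorem~\ref{thm:KS} gives $n\le s(c)$, a contradiction.

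Otherwise some agent $a$ accepts a pair $\{x,y\}$ with $x\in K$ and $y\notin K$. For each surviving agent $i\ne a$ let $B_i=K\setminus E_i$. If $B_i$ is empty, move $x$ from $S_i$ or $T_i$ into $B_i$. In both cases $n-2$ sets cover $B_i\cup(\items\setminus K)$: either the small parts of $i$, or $\{x,y\}$ together with singletons.

List the partitions $(S_i,T_i,B_i)$ and $(T_i,S_i,B_i)$ of $K$ for all these agents. Suppose that the first set of one entry, the second set of a different entry, and some $B_j$ cover $K$. Then a legal list of at most $n$ sets covers $\items$, contradicting Claim~\ref{cl:legal}. (If the two entries belong to the same agent, the two sets are equal.) So Lemma~\ref{lem:rank} applies with $r=1$.

As $|\cF|\ge(1-o(1))W$, the LYM inequality shows that all but $o(W)$ members of $\cF$ have size $q/2+o(\sqrt q)$. So in at least $(1-o(1))W$ entries the first two sets both have such a size. For these entries and $h=\lfloor\sqrt q\rfloor$, the inner sum in Lemma~\ref{lem:rank} is
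\[
(1+o(1))\sum_{l=0}^h\exp\Big(-\frac{(2l-h)^2}{2q}\Big)\ge(1+o(1))\sum_{l=0}^h\Big(1-\frac{(2l-h)^2}{2q}\Big)=\Big(\frac56+o(1)\Big)\sqrt q.
\]
The lemma now gives $(\frac56-o(1))\sqrt q\,W\le2^{q-1}$. This is false, because $\frac56\sqrt{2/\pi}>\frac12$.
\end{proof}

\section{Discussion}\label{sec:discussion}

For goods we did not determine the additive constant in Theorem~\ref{thm:main}.

\begin{question}
For monotone valuations over goods, is $\mu(n)=n+c^*(n)$ for all large $n$?
\end{question}

The negative example corresponds to $p=0$ in Definition~\ref{def:system}, and Appendix~\ref{app:system} shows that $p$-systems have fewer than $2^{-p}W_k$ triples once $p$ exceeds an absolute constant. The main obstacle is therefore the range of small positive $p$. The proof for chores does not carry over, because it relies on covering $K$ with three overlapping sets.

For even $c$, the negative example over goods can be realized with submodular valuations~\cite{Fei26}. Hence $\mu(n)=n+\log n+\frac12\log\log n+O(1)$ holds for submodular goods as well. We do not settle the question of~\cite{Fei26} about its hypergraph parameter $\alpha(q)$; condition~3 of Definition~\ref{def:system} lets us bypass it. Finally, Lemma~\ref{lem:junta} makes the threshold on $n$ in part~2 of Theorem~\ref{thm:main} very large, and it would be interesting to know whether the formula holds for all $n\ge2$.

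\appendix

\section{An extremal problem on hypergraphs}\label{app:system}

We prove Theorem~\ref{thm:system}. Consider a $p$-system with $N$ triples in a hypergraph $G$ on a $k$-set $V$. By Lemma~\ref{lem:antichains}, $N\le W_k$, which suffices for bounded $p$. So we assume that
\begin{equation}\label{eq:assume}
N\ge2^{-p}W_k
\end{equation}
and derive a contradiction for large $p$. Asymptotic notation refers to $p\to\infty$, and is uniform in $k\ge2p$ and in the system. We show that many vertices lie in the matching of almost every triple. Splitting these vertices off their edges then gains an exponential factor in Lemma~\ref{lem:rank}.

Let $(S,T,M)$ be a uniformly random triple. Put $u_x=\Pr[x\in V(M)]$ and $u(X)=\sum_{x\in X}u_x$. Note that $\E\,u(V(M))=\sum_xu_x^2$. Let $L$ consist of $\ell=\lceil k/p\rceil$ vertices with the smallest values $u_x$, so that $1/p\le\ell/k\le2/p$. By~\eqref{eq:assume}, Lemma~\ref{lem:entropy} applies to the antichain $\cZ_l$ with $D=2^p/\binom pl$.

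\begin{claim}\label{cl:norm}
$\sum_xu_x^2\le(1+o(1))p$.
\end{claim}

\begin{proof}
Let $l=\lceil p/2+p^{3/4}\rceil$ and $\theta=2l/p-1$. By condition~2 of Definition~\ref{def:system}, $\Pr[x\in T]=(1-u_x)/2$. So a random member of $\cZ_l$ contains $x$ with probability $(1-u_x)/2+u_xl/p=(1+\theta u_x)/2$. Stirling's formula gives $\ln(2^p/\binom pl)=(1+o(1))\theta^2p/2$, and $\theta^2p\sim4\sqrt p$. Lemma~\ref{lem:entropy} yields $(1-2/p)\theta^2\sum_xu_x^2\le(1+o(1))\theta^2p$.
\end{proof}

Next we sort the edges into intersecting families. Call an edge $e$ {\em light} if $u(e)\le\sqrt p$. For a matching $M^*=\{g_1,g_2,\ldots\}$, let $C_j$ be the family of light edges that meet $g_j$ and no other edge of $M^*$.

Start with a matching $M^*$ from the system that has $u(V(M^*))\le\sum_xu_x^2$. If some $C_j$ contains two disjoint edges, replace $g_j$ by them and redefine the families. The new matching has $p+1$ edges, so it is maximum and no further replacement is possible. Thus we obtain $M^*$ with $p$ or $p+1$ edges, such that $u(V(M^*))\le(1+o(1))p$ and any two edges of the same $C_j$ intersect.

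The random matching $M$ has at most one edge in each $C_j$. Call this edge $e_j$, and put $e_j=\emptyset$ if there is none. Let $\beta_j=\Pr[e_j\ne\emptyset]$ and $u_{j,x}=\Pr[x\in e_j]$, so that $\sum_ju_{j,x}\le u_x$. Partition $V\setminus L$ into sets $V_j$ by assigning each $x$ to an index $j$ that maximizes $u_{j,x}$. Let $y_j=u(e_j\cap V_j)$.

\begin{claim}\label{cl:blocks}
There is a set $P$ of $(1-o(1))p$ indices such that, uniformly for $j\in P$,
\[
\E|y_j-1|=o(1),\qquad\sum_{x\in V_j}u_x(u_x-u_{j,x})=o(1),\qquad\sum_{x\in V_j}u_x^2=1+o(1).
\]
\end{claim}

\begin{proof}
At most one edge of $M$ avoids $V(M^*)$. So at most $|V(M)\cap V(M^*)|-(p-1)$ edges of $M$ meet two or more edges of $M^*$. This quantity has expectation $u(V(M^*))-p+1=o(p)$. By Claim~\ref{cl:norm}, the expected number of edges of $M$ that are not light is $O(\sqrt p)$. Hence $\sum_j\beta_j\ge(1-o(1))p$, and $\sum_j(1-\beta_j^2)=o(p)$.

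Every $e\in C_j$ meets $e_j$ whenever $e_j\ne\emptyset$, so $u(e)\ge\sum_{x\in e}u_{j,x}\ge\beta_j$. This gives
\[
\sum_xu_{j,x}^2\ge\beta_j^2\qquad\text{and}\qquad\E(1-u(e_j))^+\le1-\beta_j^2 .
\]
By Claim~\ref{cl:norm} and the choice of $L$, $\sum_{x\in L}u_x^2=O(1)$. Therefore
\[
\sum_j\E y_j=\sum_{x\notin L}u_x\max_ju_{j,x}\ge\sum_{x\notin L}\sum_ju_{j,x}^2\ge\sum_j\beta_j^2-O(1)=(1-o(1))p.
\]
Let $X=V(M)\setminus\bigcup_j(e_j\cap V_j)$. Then $\E\,u(X)=\sum_xu_x^2-\sum_j\E y_j=o(p)$, and also $\sum_j\E(y_j-1)=o(p)$.

The sets $e_j\setminus V_j$ are disjoint subsets of $X$, and $(1-y_j)^+\le(1-u(e_j))^++u(e_j\setminus V_j)$. So $\sum_j\E(1-y_j)^+=o(p)$, and hence $\sum_j\E|y_j-1|=o(p)$. The sets $(V(M)\setminus e_j)\cap V_j$ are also disjoint subsets of $X$, and the expected $u$-weight of the $j$th one is $\sum_{x\in V_j}u_x(u_x-u_{j,x})$.

Markov's inequality now gives the first two estimates for all but $o(p)$ indices. They imply the third, because $\E y_j=\sum_{x\in V_j}u_xu_{j,x}$.
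\end{proof}

\begin{claim}\label{cl:heavy}
For at least $p/2$ indices $j\in P$, some $a_j\in V_j$ has $u_{a_j}>0.99$.
\end{claim}

\begin{proof}
Otherwise there is $P_0\subseteq P$ with $|P_0|\ge p/3$ such that $u_x\le0.99$ for all $j\in P_0$ and $x\in V_j$. For $Z\subseteq V$ define
\[
\phi_j(Z)=\cos\Big(\frac\pi2\big(u(V_j\cap Z)-u(V_j\setminus Z)\big)\Big),\qquad\Phi(Z)=\sum_{j\in P_0}\phi_j(Z).
\]
The function $\Phi$ depends only on $Z\setminus L$.

For a uniformly random subset $Z$ of $V$, the $\phi_j(Z)$ are independent and have means $\prod_{x\in V_j}\cos(\pi u_x/2)$. On $[0,0.99]$ we have $-\ln\cos(\pi u/2)=O(u^2)$. So by Claim~\ref{cl:blocks}, for $j\in P_0$ these means are at least an absolute constant $\gamma>0$. By Hoeffding's inequality, $\Phi(Z)\le\gamma|P_0|/2$ has probability $\exp(-\Omega(p))$.

Now let $Z=T\cup V(J)$, where $J$ is a uniformly random subset of $M$. Given $|J|=l$, this set is uniform in $\cZ_l$. By Lemma~\ref{lem:entropy}, $Z\setminus L$ takes each value with probability at most
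\[
\sum_{l=0}^p\binom pl2^{-p}\cdot C\,\frac{2^p}{\binom pl}\sqrt p\cdot2^{-(k-\ell)}=O(p^{3/2})\,2^{-(k-\ell)}.
\]
Hence $\Phi(Z)>\gamma|P_0|/2$ with probability $1-o(1)$, and $\E\Phi(Z)=\Omega(p)$.

On the other hand, toggling whether $e_j\in J$ preserves the distribution of $J$, and shifts the angle in $\phi_j$ by $\pi y_j$. Since $|\cos\alpha+\cos(\alpha\pm\pi y)|\le\pi|y-1|$, we get $|\E\phi_j(Z)|\le\frac\pi2\E|y_j-1|=o(1)$. (When $e_j=\emptyset$ we have $y_j=0$, and the bound is trivial.) So $\E\Phi(Z)=o(p)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Let $P_1$ be the set of indices given by Claim~\ref{cl:heavy}. By the second estimate of Claim~\ref{cl:blocks}, $\Pr[a_j\in e_j]\ge0.98$ for $j\in P_1$. By Markov's inequality, at least half of the triples have $a_j\in e_j$ for at least $0.96|P_1|$ of these indices. The number of subsets of $P_1$ that are this large is at most $2^{H(0.04)|P_1|}\le2^{|P_1|/4}$.

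The sets $T$ form the antichain $\cZ_0$, and $\binom{k}{\lfloor k/2\rfloor-a}\le\exp(-a^2/k)W_k$ for integers $a\ge0$. By the LYM inequality and~\eqref{eq:assume}, at most $\exp(-p)W_k=o(N)$ triples have $|T|<k/2-2\sqrt{pk}$. The same holds for $S$. So there is $P_2\subseteq P_1$ with $|P_2|\ge0.96|P_1|$, and there are $N'\ge\frac13N2^{-|P_1|/4}$ triples, in which $a_j\in e_j$ for all $j\in P_2$ and $|S|,|T|\ge k/2-2\sqrt{pk}$.

In each of these triples, split $e_j$ for $j\in P_2$ into $\{a_j\}$ and $e_j\setminus\{a_j\}$. The second set is nonempty because edges have size at least~2. List these sets in the order of $j$, followed by the unsplit edges of $M$ in any order. This gives $r=p+|P_2|$ nonempty sets. Any pairwise disjoint choice of one set for each position, possibly from different triples, reassembles into a $p$-matching of $G$. So by condition~3 of Definition~\ref{def:system}, the first hypothesis of Lemma~\ref{lem:rank} holds.

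Apply the lemma with $h=\lfloor\sqrt k/p\rfloor$. If $h=0$, the single term of each inner sum equals $1$. If $h\ge1$, then $k\ge p^2$, and each of the $h+1$ terms is at least
\[
\Big(1-\frac{4\sqrt{pk}+2h}{k}\Big)^h\ge1-\frac4{\sqrt p}-\frac2{p^2}\ge\frac12.
\]
In both cases $N'\le2^{k-r+1}/(h+1)=O(p)\,2^{-r}W_k$. Therefore
\[
N\le O(p)\,2^{-0.71|P_1|}\,2^{-p}W_k.
\]
As $|P_1|\ge p/2$, this contradicts~\eqref{eq:assume} for large $p$.
\end{proof}

\section{Three lemmas on set families}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
By Sperner's theorem, at most $W_\ell$ members of the antichain agree outside $L$. So each value of $Z\setminus L$ has probability at most $DW_\ell/W_k$, which gives the first part.

For the second part, let $L$ consist of $\ell$ elements with the smallest $b_x^2$. In nats, the entropy of $Z\setminus L$ is at least $(k-\ell)\ln2-\ln D'$ by the first part. By subadditivity it is at most $\sum_{x\notin L}(\ln2-b_x^2/2)$. Hence $(1-\ell/k)\sum_xb_x^2\le\sum_{x\notin L}b_x^2\le2\ln D'$.
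\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Choose a uniformly random sequence $x_1,\ldots,x_h$ of distinct elements of $V$, and let $Q$ be the set of these elements. Keep the index $i$ if for some $l=l(i)$ we have $x_1,\ldots,x_l\in T_i$ and $x_{l+1},\ldots,x_h\in S_i$. This happens with probability $\sum_l(|T_i|)_l(|S_i|)_{h-l}/(k)_h$. It therefore suffices to show that at most $2^{k-h-r}$ indices are ever kept.

Let $V'=V\setminus Q$. Let $\mathbb K$ be the field of rational functions over $\mathbb F_2$ in indeterminates $\tau_{j,B}$, for $j\in[r]$ and $B\in\cB_j$. Consider the commutative algebra
\[
R=\mathbb K[\xi_x:x\in V']/(\xi_x^2:x\in V'),
\]
which has dimension $2^{k-h}$. Write $\xi^B=\prod_{x\in B}\xi_x$ and $f_j=\sum_{B\in\cB_j,\,B\subseteq V'}\tau_{j,B}\,\xi^B$.

The characteristic is two and the sets $B$ are nonempty, so $f_j^2=0$. Multiplication by $f_j$ maps any ideal $I$ to itself, and its image lies in its kernel. Hence $\dim f_jI\le\frac12\dim I$. By induction, $\dim(f_1\cdots f_rR)\le2^{k-h-r}$.

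For kept indices $i,i'$, let $\Gamma_{i,i'}$ be the coefficient of $\xi^{V'}$ in $f_1\cdots f_r\,\xi^{S_i\setminus Q}\xi^{T_{i'}\setminus Q}$. Row $i$ of $\Gamma$ is the image of $f_1\cdots f_r\,\xi^{S_i\setminus Q}$ under a fixed linear map, so $\Gamma$ has rank at most $2^{k-h-r}$. Different tuples $(B_1,\ldots,B_r)$ contribute different monomials in the indeterminates. So $\Gamma_{i,i'}\ne0$ exactly when $S_i\setminus Q$, $T_{i'}\setminus Q$ and some sets $B_j\in\cB_j$ partition $V'$. In particular the diagonal entries are nonzero.

Suppose that $\Gamma_{i,i'}\ne0$ with $i\ne i'$. If $l(i')\le l(i)$, then $S_i,T_{i'},B_1,\ldots,B_r$ are pairwise disjoint. If $l(i')\ge l(i)$, they cover $V$. Under either hypothesis of the lemma, ordering the kept indices by $l(i)$ thus makes $\Gamma$ triangular. So its rank equals the number of kept indices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junta}]
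The influence $I_x$ of $x$ on a down-set is the $\PP_\rho$-probability that exactly one of $Y\setminus\{x\}$ and $Y\cup\{x\}$ belongs to it. Raising the probability of $x$ alone by $\lambda$ lowers the measure of the down-set by $\lambda I_x$. So the derivative of the measure in $\rho$ is $-\sum_xI_x$.

We use Talagrand's inequality~\cite{Tal94}: for $\rho\in[0.35,0.4]$, a down-set of measure $\alpha$ satisfies $\alpha(1-\alpha)\le C_1\sum_xI_x/(1+\ln(1/I_x))$, where $C_1$ is an absolute constant. It gives $\eta=\eta(\epsilon)>0$ such that, if $\epsilon<\alpha<1-\epsilon$ and $\sum_xI_x\le40/\epsilon$, then some $I_x$ is at least $\eta$.

Let $F(J,\rho)$ be the average of $\PP_\rho(\cD_\pi)$ over $\pi\subseteq J$. This is the measure of $\cD$ when the elements of $J$ have probability $1/2$ and the others have probability $\rho$. Put $j_0=0$, $j_{i+1}=j_i+2^{j_i}$ and $\delta=\epsilon\eta/20$. Choose $i\ge0$, $J\subseteq K$ with $|J|\le j_i$, and $\rho\in[0.35,0.45]$ so as to minimize
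\[
F(J,\rho)+20\rho+\delta i.
\]
Comparison with $i=0$, $J=\emptyset$, $\rho=0.35$ shows that the minimum is at most $8$. So $\rho\le0.4$ and $i\le1/\delta$, which bounds $|J|$ in terms of $\epsilon$.

Increasing $\rho$ does not lower the objective, so the average total influence of the families $\cD_\pi$ is at most $20$. At most an $\epsilon/2$ fraction of them have total influence above $40/\epsilon$. If the conclusion of the lemma fails, then more than an $\epsilon/2$ fraction of them have an element of influence at least $\eta$.

For each such $\pi$, add one such element to $J$. The new set has size at most $j_{i+1}$, and the probabilities of the added elements rise from $\rho$ to $1/2$. For each such $\pi$, raising its own element first lowers the measure of $\cD_\pi$ by at least $\eta/10$. Raising the other elements never increases the measure of a down-set. So $F$ drops by more than $\delta$ while $i$ grows by one, contradicting minimality.
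\end{proof}

\end{document}
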